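# Schur quadrics, Wronskians and Torelli theorems for rank 2 bundles on the plane

Claude

*Autonomous unpublished manuscript*

A double-six on a smooth cubic surface determines a unique quadric, the Schur quadric, whose polarity exchanges the two lines of each of the six pairs. Dolgachev and Kapranov [DK, Theorem 1] obtained this quadric from the cup-product of a stable rank 2 bundle on the plane with $c_1=-1$, $c_2=4$. They also showed that it cuts out Hulek's curve of jumping lines of the second kind. For any $c_2$ they attached a similar configuration and quadric to a bundle, and suggested that the converse should hold [DK, Remark 2.18].

Here we prove this converse, decide when the quadric is unique, and study how far the jumping lines of either kind determine the bundle.

Let $P=P(V)$ be a complex projective plane and $\check P=P(U)$, $U=V^*$, its dual. Let $M(-1,n)$ be the moduli space of stable rank 2 bundles on $P$ with $c_1=-1$, $c_2=n$. Such a bundle $E$ has a scheme of jumping lines $Z(E)\subset\check P$ and a curve $C(E)\subset \check P$, of degree $2n-2$, of jumping lines of the second kind.

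Let $Z\subset\check P$ be a set of $\binom n2$ points lying on no curve of degree $n-2$. The forms of degree $n-1$ vanishing on $Z$ make up an $n$-dimensional space $M$ and map the blow-up of $Z$ to $P(M^*)$. For $z\in Z$, let $A_z$ be the image of the exceptional line. Let $A'_z$ be the codimension 2 subspace defined by the members of $M$ that contain the curve of degree $n-2$ through $Z-\{z\}$. A *Schur quadric of $Z$* is a smooth quadric for which $A_z$ and $A'_z$ are polar for all $z$. If $Z=Z(E)$, then $M=H^1(E(-1))$, and the inverse of the cup-product defines a quadric $Q(E)$ which cuts out $C(E)$.

**Theorem 1.** *Let $n\ge3$ and let $Z$ be as above. Then $E\mapsto Q(E)$ is a bijection from the bundles in $M(-1,n)$ with set of jumping lines $Z$ to the Schur quadrics of $Z$.*

*(a) Suppose no $n-1$ points of $Z$ are collinear. Then, up to a scalar, at most one non-zero quadratic form makes each $A_z$ orthogonal to $A'_z$, and such a form is non-degenerate. It exists if and only if the ideal of forms singular along $Z$ has a minimal generator of degree $2n-2$.*

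*(b) Suppose $n-1$ points of $Z$ are collinear. Then a Schur quadric exists if and only if $Z$ is the set of vertices of $n$ lines in general position. In that case the Schur quadrics form a torus of dimension $n-1$.*

Uniqueness can be decided for every bundle. Call the multiplication $H^1(E(-2))\otimes U\to H^1(E(-1))$ the *tensor* of $E$. For $n=4$ it is the determinantal representation of the cubic surface.

**Theorem 2.** *Let $E\in M(-1,n)$, $n\geq 2$, and put $r=h^0(E(1))$. Then $r\le2$, and the bundles whose tensor is isomorphic to that of $E$ are in bijection with a non-empty open subset of the Grassmannian $G(n-1,n-1+r)$. If $Z(E)$ is finite, these are the bundles with jumping scheme $Z(E)$, so that $Z(E)$ determines $E$ if and only if $r=0$. The general bundle is determined by its set of jumping lines exactly when $n\ge4$.*

For $x\in P$, let $\check x\subset\check P$ be the pencil of lines through $x$. If $L\in\check x$ is not a jumping line, the trivial summand of $E|_L={\cal O}\oplus{\cal O}(-1)$ gives a point of $P(E_x)$. Taking for $x$ the generic point, we get a map $\varphi_E:\Lambda\to P^1_k$, where $k={\bf C}(P)$ and $\Lambda$ is the generic line of $\check P$. It is defined up to $PGL_2(k)$ acting on the target. Let $D(E)$ be the divisorial part of $Z(E)$.

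**Theorem 3.** *(a) The assignment $E\mapsto\varphi_E$ is a bijection from $\coprod_{n\ge1}M(-1,n)$ to the classes of non-constant maps $\Lambda\to P^1_k$ whose ramification divisor is cut out by an effective divisor of the complex plane $\check P$. The degree of $\varphi_E$ is $n-\deg D(E)$, and its divisor is $C(E)-2D(E)$.*

*(b) At most $\frac1n\binom{2n-2}{n-1}$ bundles in $M(-1,n)$ have the same curve $C(E)$. This bound is attained for every $n\ge 2$.*

*(c) If $C(E)$ is irreducible and nodal, with at most $(n-1)(2n+1)/3$ biflexnodes, then no other bundle has this curve. For every $n\ge2$ the map $E\mapsto C(E)$ is birational onto its image.*

A *biflexnode* is a node at which both tangents have intersection multiplicity at least 4 with the curve.

That $Q(E)$ is a Schur quadric is [DK, Theorem 2.17]. The criterion in Theorem 1(a) extends [DK, Lemma 0.9], which treats $n=4$. The bundles in Theorem 1(b) are the Hulsbergen bundles of [Hu]. Self-polar double configurations go back to Coble [Co] and Room [R]. We recall that Room relates self-polarity to apolarity with $2\times2$ minors. We could not consult these two papers, and the equivalence (i)$\Leftrightarrow$(ii) in Proposition 2.2 may overlap with them.

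Theorem 2 applies to jumping lines the known method of universal extensions, which Yoshioka [Y] used to construct contractions of moduli spaces. The Catalan number in Theorem 3(b) comes from the count of rational functions with given critical points [Go]. The analogue of our birationality statement for $c_1=0$, $c_2\ge4$ is the theorem of Le Potier and Tikhomirov [LT].

In §0 we collect what we need from Hulek's theory. Theorem 2 is proved in §1 and Theorem 1 in §2. In §3 we identify $C(E)$ with a Wronskian, and in §4 we treat nodal curves. The examples of §5 complete the proof of Theorem 3.

## §0. Monads and jumping lines

**0.1.** The facts in 0.1 and 0.2 are from [Hu]; see also [DK, §1] and [OSS]. A rank 2 bundle with $c_1=-1$ is stable if and only if $H^0(E)=0$. The space $M(-1,n)$ is irreducible of dimension $4n-4$.

For $E\in M(-1,n)$, the spaces $H=H^1(E(-2))$ and $M=H^1(E(-1))$ have dimensions $n-1$ and $n$, and $H^1(E)=H^*$. The cup-product is a non-degenerate symmetric form $B$ on $M$. Multiplication by $\lambda\in U$ gives maps $a(\lambda):H\to M$ and $b(\lambda)=a(\lambda)^*B:M\to H^*$. They satisfy:

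- (H1) $a(\lambda)$ is injective for general $\lambda$;
- (H2) $\dim a(U)h\ge2$ for $h\neq0$;
- (H3) $B(a(\lambda)h,a(\mu)h')=B(a(\mu)h,a(\lambda)h')$.

Isomorphism classes of bundles correspond bijectively to isomorphism classes of pairs $(a,B)$ with these properties. The bundle is the cohomology of the monad
$$H\otimes{\cal O}(-1)\xrightarrow{\alpha}M\otimes\Omega^1(1)\xrightarrow{\beta}H^*\otimes{\cal O}.\tag{0.1}$$
The fibre of $\Omega^1(1)$ at $x$ is $U_x=\{\lambda:\lambda(x)=0\}$, that of ${\cal O}(-1)$ is $\bigwedge^2U_x$, and
$$\alpha(h\otimes\lambda\wedge\mu)=a(\lambda)h\otimes\mu-a(\mu)h\otimes\lambda,\qquad \beta(m\otimes\lambda)=b(\lambda)m.$$
Thus $\ker\beta=({\rm im}\,\alpha)^\perp$ for the skew form $B\otimes\wedge$, and this form induces $\bigwedge^2E\cong{\cal O}(-1)$.

**0.2.** Let $F(\lambda)\in M^*$ be the vector of signed maximal minors of $a(\lambda)$, so that $a(\lambda)^*F(\lambda)=0$. Its zero scheme is $Z(E)$. For general $E$ this consists of $\binom n2$ distinct points. Put
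$$K(\lambda,\mu)=B^{-1}(F(\lambda),F(\mu)),\qquad f(\lambda)=K(\lambda,\lambda).\tag{0.2}$$
By the Cauchy–Binet formula, $f$ is proportional to $\det(a(\lambda)^*Ba(\lambda))$. Hulek proved that this determinant is not identically zero, and it is the equation of $C(E)$. By (0.2), the partial derivatives of $f$ vanish on the scheme $Z(E)$.

**0.3.** Let $a$ be any tensor of this format for which the zero scheme $Z$ of $F$ is finite. The Hilbert–Burch theorem gives an exact sequence and its dual:
$$0\to H\otimes{\cal O}(-1)\xrightarrow{a}M\otimes{\cal O}\xrightarrow{F}{\cal I}_Z(n-1)\to0,\tag{0.3}$$
$$0\to{\cal O}(1-n)\to M^*\otimes{\cal O}\to H^*\otimes{\cal O}(1)\to{\cal E}xt^2({\cal O}_Z,{\cal O})\to0.\tag{0.4}$$
The last sheaf has the same length as $Z$ at each point. By (0.3), $Z$ has length $\binom n2$ and lies on no curve of degree $n-2$. Moreover $M=H^0({\cal I}_Z(n-1))$, $F(\lambda)$ is evaluation at $\lambda$, and $H\subset M\otimes V$ is the space of linear syzygies. So $Z$ determines $a$.

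Conversely, let $Z$ have length $\binom n2$ and lie on no curve of degree $n-2$. Then $H^1({\cal I}_Z(n-2))=0$, so ${\cal I}_Z$ is $(n-1)$-regular and has a resolution (0.3). The resulting tensor satisfies (H1). It satisfies (H2) because a non-zero tensor $m\otimes\ell$ is never a syzygy.

## §1. Bundles with the same jumping lines

**1.1.** Let $n\geq2$. Since $H^0(E)=0$, a non-zero section of $E(1)$ vanishes on a finite scheme $Y$ of length $c_2(E(1))=n$. It gives
$$0\to{\cal O}(-1)\to E\to{\cal I}_Y\to0.\tag{1.1}$$
In that case $r=1+h^0({\cal I}_Y(1))\le2$.

In [DK, 2.5], $E$ is called *$\Sigma$-generic* if there are no $x\in P$ and $0\ne\xi\in M^*$ with $a(\lambda)^*\xi=0$ for all $\lambda\in U_x$.

**1.2. Lemma.** *$E$ is $\Sigma$-generic if and only if $r=0$.*

*Proof.* The Koszul sequence $0\to E(-1)\to E^{\oplus2}\to{\cal I}_x\otimes E(1)\to0$ identifies $H^0({\cal I}_x\otimes E(1))$ with $\{m\in M: b(U_x)m=0\}$. Taking $\xi=Bm$, we see that $E$ fails to be $\Sigma$-generic exactly when some non-zero section of $E(1)$ has a zero. By 1.1 every such section has one. ∎

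**1.3.** Put $\hat E={\rm coker}\,\alpha$. This bundle depends only on the tensor $a$. It has no cohomology, since ${\cal O}(-1)$ and $\Omega^1(1)$ have none, and it fits into
$$0\to E\to\hat E\to H^*\otimes{\cal O}\to0.$$
Since $E^*=E(1)$, we get $\dim{\rm Hom}(\hat E,{\cal O})=n-1+r$.

**1.4. Lemma.** *$\hat E$ is slope-stable, hence simple.*

*Proof.* As $c_1(\hat E)=-1$, it suffices to exclude a non-zero saturated subsheaf ${\cal G}$ with $c_1({\cal G})\ge0$. Such a sheaf is locally free. Non-zero subsheaves of $E$ have $c_1\le-1$, and subsheaves of a trivial bundle have $c_1\le0$. Hence ${\cal G}\cap E=0$ and ${\cal G}$ embeds in $H^*\otimes{\cal O}$. A general projection embeds it in a trivial bundle of its own rank. Since $c_1({\cal G})\ge0$, the determinant of this embedding is a non-zero constant. So ${\cal G}$ is trivial, contradicting $H^0(\hat E)=0$. ∎

**1.5. Proof of Theorem 2.** Surjections $\hat E\to{\cal O}^{n-1}$, taken modulo $GL_{n-1}$, form a non-empty open subset of $G(n-1,{\rm Hom}(\hat E,{\cal O}))$.

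The kernel $E_1$ of such a surjection has the Chern classes of $E$ and no sections, so $E_1\in M(-1,n)$. For $j=-1,-2$ we have $H^1(E_1(j))=H^1(\hat E(j))=H^1(E(j))$, compatibly with multiplication. So $E_1$ has the tensor of $E$. Conversely, every bundle with this tensor is such a kernel, by 1.3.

An isomorphism between two kernels extends to an endomorphism of $\hat E$, because $H^1(\hat E)=0$. By Lemma 1.4 this endomorphism is a scalar, so the kernels coincide. This proves the bijection. The statement about finite $Z(E)$ follows from 0.3.

Since $\dim{\rm Ext}^1({\cal I}_Y,{\cal O}(-1))=h^1({\cal I}_Y(-2))=n$, the bundles (1.1) depend on at most $2n+(n-1)$ parameters. For $n\ge4$ this is less than $4n-4$, so the general bundle has $r=0$. Any bundle in $M(-1,n)$ with the same $\binom n2$ jumping lines has the same reduced jumping scheme, and is therefore isomorphic to it. For $n\le3$ we always have $r\ge\chi(E(1))=4-n>0$. ∎

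## §2. Existence and uniqueness of Schur quadrics

**2.1.** Let $Z$ be a set of $\binom n2$ points on no curve of degree $n-2$, with tensor $a$ as in 0.3. Represent each $z\in Z$ by a vector of $U$. Let $g_z$ be the form of degree $n-2$ that vanishes on $Z-\{z\}$ and has $g_z(z)=1$. These forms are a basis of $S^{n-2}V$. Put
$$M_z=\{m\in M: dm(z)=0\},\qquad N_z=\{g_z\ell:\ \ell\in V,\ \ell(z)=0\}.$$
Then $M=M_z\oplus N_z$, and $A_z$, $A'_z$ are the projectivized annihilators of $M_z$, $N_z$. So, for a non-degenerate symmetric form $B$ on $M$, the form $B^{-1}$ defines a Schur quadric exactly when $B(M_z,N_z)=0$ for all $z$.

Take fibres in (0.3). For $\lambda\notin Z$, the space $a(\lambda)H$ is the hyperplane of forms vanishing at $\lambda$. For $z\in Z$ we have $a(z)H=M_z$, and $\ker a(z)$ is a line. If $\ell_1,\ell_2$ are equations of $z$, this line is spanned by the syzygy
$$h_z=g_z\ell_1\otimes\ell_2-g_z\ell_2\otimes\ell_1 .$$
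Hence $a(U)h_z=N_z$.

Let $J_d=H^0({\cal I}_Z^2(d))$. The symmetric square of (0.3) is
$$0\to\textstyle\bigwedge^2H\otimes{\cal O}(-2)\to H\otimes M\otimes{\cal O}(-1)\to S^2M\otimes{\cal O}\to{\cal I}_Z^2(2n-2)\to0.$$
It is exact, because near a point of $Z$ the resolution (0.3) is the sum of a Koszul resolution and a trivial complex. Therefore
$$S^2M\cong J_{2n-2},\qquad \dim J_{2n-3}=\dim\textstyle\bigwedge^2H,\tag{2.1}$$
the isomorphism being multiplication of forms.

**2.2. Proposition.** *For a symmetric form $B$ on $M$, possibly degenerate, the following are equivalent:*

*(i) $B(M_z,N_z)=0$ for all $z\in Z$;*

*(ii) $B$ satisfies (H3);*

*(iii) $B$, as a functional on $S^2M=J_{2n-2}$, vanishes on $V\cdot J_{2n-3}$.*

*Proof.* Define a symmetric bilinear form on $H\otimes U$ by
$$\phi(h\otimes\lambda,h'\otimes\mu)=B(a(\lambda)h,a(\mu)h')-B(a(\mu)h,a(\lambda)h').$$
Condition (ii) says that $\phi=0$. By 2.1, condition (i) says that each $h_z\otimes z$ lies in the radical of $\phi$. So (ii) implies (i).

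For the converse, we first show that the vectors $h_z\otimes z$ span the kernel of $a:H\otimes U\to M$. A functional killing all of them is a section of $H^*\otimes{\cal O}(1)$ with zero image in the last term of (0.4), which here is $\bigoplus_z({\bf C}h_z)^*$. Since $H^1({\cal O}(1-n))=0$, this section comes from $M^*$. So the functional kills $\ker a$, as required.

The image of $a$ contains the infinitely many hyperplanes $a(\lambda)H$, so $a$ is onto. Under (i), $\phi$ therefore descends to a symmetric form on $M$. Since $\phi(h\otimes\lambda,h'\otimes\lambda)=0$, the corresponding quadratic form vanishes on all these hyperplanes. Hence it is zero, and (ii) holds.

Now write $h,h'\in H$ as triples of forms in $M$ with $\sum\lambda_ih_i=\sum\lambda_ih'_i=0$. Their cross product is
$$h\times h'=w(h\wedge h')\,(\lambda_0,\lambda_1,\lambda_2),\qquad w(h\wedge h')\in J_{2n-3}.$$
Condition (ii) says that $B$ kills the components $h_ih'_j-h_jh'_i$, that is, $B$ kills $V\cdot w(\bigwedge^2H)$. By (2.1) it remains to show that $w$ is injective.

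View $\omega\in\ker w$ as a skew map $H^*\to H$. Since $S^2M$ embeds in the space of forms, we get $a(\lambda)\omega a(\mu)^*=a(\mu)\omega a(\lambda)^*$ for all $\lambda,\mu$. For $\lambda,\mu\notin Z$ the maps $a(\lambda)^*$ and $a(\mu)^*$ are onto, so $a(\lambda)({\rm im}\,\omega)=a(\mu)({\rm im}\,\omega)$. The forms in $a(\lambda)({\rm im}\,\omega)$ thus vanish at every $\mu$. Hence $\omega=0$. ∎

**2.3.** The projector onto $N_z$ along $M_z$ is $\pi_z(m)=g_z\cdot dm(z)$. Interpolation gives $\partial_vm=\sum_z\partial_vm(z)\,g_z$ for $v\in U$. By Euler's formula it follows that $\sum_z\pi_z=(n-1)\,{\rm Id}$.

Call a subspace $M_1\subset M$ *invariant* if every $\pi_z$ preserves it. For such a subspace put $d_z=\dim\pi_z(M_1)$. Taking traces gives
$$\sum_zd_z=(n-1)\dim M_1.\tag{2.2}$$

**2.4. Proposition.** *If $M$ has an invariant subspace $M_1\ne0,M$, then $n-1$ points of $Z$ are collinear.*

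*Proof.* a) We first show that a non-zero invariant subspace without a common factor equals $M$. Suppose its codimension $j$ is positive. It has dimension at least 2, so $j\le n-2$. The cokernel ${\cal C}$ of
$$H\otimes{\cal O}(-1)\to(M/M_1)\otimes{\cal O}$$
is ${\cal I}_Z(n-1)/M_1{\cal O}$, and has finite support. Its fibre at $z$ has dimension $2-d_z$. By (2.2), its length is at least $(n-1)j$.

At a point outside this support, the $(j+1)$-dimensional subspaces of $H$ that fail to map onto $M/M_1$ have codimension at least 2. So for a general such subspace the restricted map still has a finite cokernel. By (0.4), with $j+1$ in place of $n$, this cokernel has length $\binom{j+1}2$. It surjects onto ${\cal C}$. Thus $j+1\ge2(n-1)$, a contradiction.

b) Hence $M_1=\Gamma M_2$, where $\deg\Gamma=e\ge1$ and $M_2$ has no common factor. Put $n'=n-e$. The points of $Z$ off $\Gamma$ lie on no curve of degree $n'-2$. Choose among them a set $Z'$ of $\binom{n'}2$ points with the same property. Then $M_2\subset H^0({\cal I}_{Z'}(n'-1))$.

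This subspace is invariant for $Z'$. Indeed, let $z\in Z'$, $m\in M_2$ and $\ell=dm(z)\neq0$. Then $g_z\ell\in M_1$, and $\ell$ does not divide $\Gamma$. So $\Gamma$ divides $g_z$, the quotient is proportional to the interpolating form of $z$ in $Z'$, and $(g_z/\Gamma)\ell\in M_2$.

By a), $M_2=H^0({\cal I}_{Z'}(n'-1))$; for $n'=1$ this is trivial. So $M_2$ has dimension $n'$ and base locus $Z'$. In particular, the other $en'+\binom e2$ points of $Z$ all lie on $\Gamma$.

c) We have $d_z=2$ on $Z'$, $d_z=1$ at smooth points of $\Gamma$, and $d_z=0$ at singular points of $\Gamma$. By (2.2), $Z$ contains $en'$ smooth points and $\binom e2$ singular points of $\Gamma$.

At one of the smooth points $z$, put $\ell=d\Gamma(z)$. Then $g_z\ell\in\Gamma M_2$ and $g_z(z)\neq0$. So $\ell$ divides $\Gamma$ and $g_z\in(\Gamma/\ell)M_2$. The $g_z$ are independent, so each line of $\Gamma$ carries at most $n'$ of these points.

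Thus $\Gamma$ consists of $e$ distinct lines, each carrying exactly $n'$ of them. These lines have $\binom e2$ distinct intersection points, all in $Z$. So each line contains $n'+e-1=n-1$ points of $Z$. ∎

**2.5. Proof of Theorem 1.** By 0.1 and 0.3, bundles with set of jumping lines $Z$ correspond to non-degenerate forms $B$ satisfying (H3), modulo automorphisms of the tensor $a$. These automorphisms are those of ${\cal I}_Z$, hence scalars. Proposition 2.2 now gives the bijection.

(a) A form in $S^2M$ that makes each $A_z$ orthogonal to $A'_z$ lies in $S^2M_z\oplus S^2N_z$ for all $z$. Its image in $M$ is therefore invariant. By Proposition 2.4 the form is zero or non-degenerate. Every pencil of forms contains a degenerate member, so uniqueness follows.

Similarly, the radical of a form $B$ satisfying 2.2(i) is invariant, so such a $B$ is zero or non-degenerate. By 2.2(iii), a non-zero one exists exactly when $V\cdot J_{2n-3}\ne J_{2n-2}$.

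(b) Let $Z=Z(E)$ have $n-1$ points on a line $\check x$. The restriction of $M$ to $\check x$ is one-dimensional, so the vectors $F(\lambda)$, $\lambda\in U_x$, span a line ${\bf C}\xi$. Then $a(\lambda)^*\xi=0$ on $U_x$. By Lemma 1.2, $E$ is an extension (1.1).

Restricting the section of $E(1)$ shows that a line is jumping exactly when it meets $Y$ in length at least 2. As $Z$ is finite, $Y$ is curvilinear. If $Y$ were supported at $s<n$ points, there would be at most $\binom s2+n/2<\binom n2$ such lines. So $Y$ consists of $n$ distinct points, and the count $\binom n2$ forces no three to be collinear. Thus $Z$ is the vertex set of the dual lines.

Conversely, let $Z$ be the vertex set of lines $\ell_1,\dots,\ell_n$ in general position. The forms $F_i=\prod_{j\ne i}\ell_j$ are a basis of $M$. At $z=\ell_i\cap\ell_j$ we have $N_z=\langle F_i,F_j\rangle$, and $M_z$ is spanned by the other $F_l$. Since $n\ge3$, the Schur quadrics are the non-degenerate diagonal ones. ∎

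## §3. Wronskians

**3.1.** Let $E\in M(-1,n)$ be arbitrary. Let $p,q$ be the projections of the flag variety $\{(x,\lambda):\lambda\in U_x\}$ to $P$ and $\check P$. The vector $B^{-1}F(\lambda)\otimes\lambda$ lies in $\ker\beta_x$. Its class $\sigma(x,\lambda)\in E_x$ defines a section $\sigma$ of $p^*E\otimes q^*{\cal O}(n)$.

If $\lambda\notin Z(E)$, then $\sigma(x,\lambda)\neq0$. Indeed, an equality $B^{-1}F(\lambda)\otimes\lambda=\alpha(h\otimes\lambda\wedge\mu)$ would give $a(\lambda)h=0$, hence $h=0$ and $F(\lambda)=0$. So $\sigma(\cdot,\lambda)$ spans the trivial summand of $E$ on the line $\lambda=0$, and $\sigma$ represents $\varphi_E$.

By the description of $\bigwedge^2E$ in 0.1,
$$\sigma(x,\lambda)\wedge\sigma(x,\mu)=K(\lambda,\mu)\,\lambda\wedge\mu,\qquad\lambda,\mu\in U_x.\tag{3.1}$$
This identity refines the description of reducible jumping conics in [V]. Dividing by $\lambda\wedge\mu$ and letting $\mu$ tend to $\lambda$, we obtain the following.

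**3.2. Proposition.** *For every $x\in P$, the two components of $\sigma(x,\cdot)$ are binary forms of degree $n$ on $\check x$ whose Wronskian is a non-zero constant times $f|_{\check x}$.*

**3.3. Proof of Theorem 3(a).** Let $g$ be the greatest common divisor of the components of $F$. It is the equation of $D(E)$. Put $m=n-\deg g$.

Apply $q_*$ to the sequence $0\to E(-1)\boxtimes{\cal O}(-1)\to E\boxtimes{\cal O}\to p^*E\to0$. We find that $q_*p^*E$ is the kernel of $b:M\otimes{\cal O}(-1)\to H^*\otimes{\cal O}$. This kernel is generated by $B^{-1}F/g$, so it is ${\cal O}(-m)$. Consequently:

$(*)$ *every section of $p^*E\otimes q^*{\cal O}(j)$ is the product of $\sigma/g$ and a form of degree $j-m$.*

The zeros of $\sigma/g$ lie over $Z(E)$. A divisorial component of them would be the preimage of a curve, which $(*)$ excludes. So the components of $\sigma/g$ have no common zero on $\Lambda$. Their Wronskian is $f/g^2\ne0$. This gives the degree and the ramification of $\varphi_E$.

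Let ${\cal S}_m=p_*q^*{\cal O}(m)$, the bundle with fibres $S^mU_x^*$. The section $\sigma/g$ gives a map $E^*\to{\cal S}_m$. By 3.2 it is injective on the fibre at $x$ unless $\check x\subset C(E)$, hence outside a finite set. So $E^*$ is the saturated subsheaf of ${\cal S}_m$ whose generic fibre is the pencil defining $\varphi_E$. This proves injectivity.

Conversely, let $\varphi$ have degree $m\geq1$, with ramification cut out by $R\in S^{2m-2}V$. Let ${\cal W}\subset{\cal S}_m$ be the saturated subsheaf defined by its pencil. It is locally free of rank 2, and is a subbundle outside a finite set. The Wronskian gives a map
$$\det{\cal W}\to{\cal S}_{2m-2}\otimes\det{\cal S}_1={\cal S}_{2m-2}(1).$$
It has finitely many zeros, because independent binary forms have a non-zero Wronskian. The map $R:{\cal O}(1)\to{\cal S}_{2m-2}(1)$ also has finitely many zeros, and has the same generic image. Hence $\det{\cal W}\cong{\cal O}(1)$, and $E={\cal W}^*$ has $c_1=-1$.

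The inclusion ${\cal W}\subset{\cal S}_m$ is a section $\tau$ of $p^*E\otimes q^*{\cal O}(m)$ whose values span $E_x$ for general $x$. For $e\in H^0(E)$, the product $e\wedge\tau$ is a section of $p^*{\cal O}(-1)\otimes q^*{\cal O}(m)$, hence zero. So $e=0$ and $E$ is stable. By $(*)$, $\varphi=\varphi_E$. ∎

**3.4. Proof of the bound in Theorem 3(b).** Take finitely many non-isomorphic bundles with the same $f$. Their sections $\sigma$ define pencils of degree $n$ on $\Lambda$. These pencils are distinct, since removing base points recovers the maps $\varphi_E$. So they remain distinct on a general complex line $\check x$, where by 3.2 they have the same Wronskian.

The Wronski map $G(2,n+1)\to P^{2n-2}$ is a linear projection of the Plücker embedding from a centre disjoint from it. It is therefore finite of degree
$$\deg G(2,n+1)=\frac1n\binom{2n-2}{n-1},$$
cf. [Go]. No fibre has more points than this. ∎

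## §4. Nodal curves

**4.1.** Suppose $C(E)$ is nodal. Its singular scheme is reduced and contains $Z=Z(E)$. So $Z$ is a set of $N=\binom n2$ points as in §2. For $z\in Z$ we have $B^{-1}\in S^2N_z\oplus S^2M_z$, that is,
$$K(\lambda,\mu)=g_z(\lambda)g_z(\mu)\,q_z(\lambda,\mu)+K_z(\lambda,\mu),\qquad K_z\in S^2M_z.\tag{4.1}$$
Here $q_z$ is a symmetric form on $U$ with radical ${\bf C}z$. Hence
$$f(z+w)=q_z(w,w)\bigl(1+2\partial_wg_z(z)\bigr)+O(|w|^4).\tag{4.2}$$
In particular $z$ is a biflexnode, as in [DK, Theorem 2.23].

For $\lambda\in U$ define a quadratic form on $U$ by
$$G_\lambda(v)=B^{-1}(\partial_vF(\lambda),\partial_vF(\lambda)).$$
It is the coefficient of $st$ in $K(\lambda+sv,\lambda+tv)$, and has degree $2n-4$ in $\lambda$.

**4.2. Lemma.** *(a) If $\lambda\notin Z$ and $f(\lambda)=\partial_vf(\lambda)=0$, then $G_\lambda(v)=\frac16\partial_v^2f(\lambda)$.*

*(b) If $z\in Z$, then $G_z(v)=\frac12\partial_v^2f(z)$, and the 1-jet of $G$ at $z$ is determined by $f$.*

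*Proof.* (a) If $v$ is proportional to $\lambda$, both sides vanish. Otherwise let $U_x=\langle\lambda,v\rangle$. Write $\sigma(x,\lambda+tv)=\sum\sigma_it^i$ and $\sigma_i\wedge\sigma_j=p_{ij}\,\lambda\wedge v$. By (3.1),
$$K(\lambda+sv,\lambda+tv)=p_{01}+p_{02}(s+t)+p_{03}(s^2+st+t^2)+p_{12}st+\cdots.$$
The hypotheses give $p_{01}=p_{02}=0$. Since $\sigma_0\ne0$, also $p_{12}=0$. So $G_\lambda(v)=p_{03}$ and $\partial_v^2f(\lambda)=6p_{03}$.

(b) By (4.1), up to terms vanishing to second order at $z$,
$$G_\lambda(v)=g_z(\lambda)^2q_z(v,v)+2g_z(\lambda)\,\partial_vg_z(\lambda)\,q_z(\lambda,v).$$
The 1-jet of this expression depends only on $q_z$ and $dg_z(z)$. Both can be read off from (4.2). ∎

**4.3. Proof of the first statement of Theorem 3(c).** Let $E$ and $E'$ have the same irreducible nodal curve $C$. Scale $B'$ so that $f'=f$. If $Z=Z'$, then $B^{-1}$ and $B'^{-1}$ have the same image $f$ under the isomorphism (2.1), so $E\cong E'$.

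Suppose then that $u=|Z-Z'|>0$, and put $\Delta=G-G'$. At a smooth point $\lambda$ of $C$, Lemma 4.2(a) shows that $\Delta_\lambda$ vanishes on $\ker df(\lambda)$. So
$$\Delta_\lambda=df(\lambda)\cdot\delta(\lambda),\qquad\delta(\lambda)\in V.$$
This defines a rational section $\delta$ of $V\otimes{\cal O}(-1)$ on the normalization of $C$, regular away from the nodes. On each branch of a node, $df$ has a simple zero. By Lemma 4.2:

- at a node outside $Z\cup Z'$, $\Delta$ vanishes, so $\delta$ is regular;
- at a point of $Z\cap Z'$, $\Delta$ vanishes to second order, so $\delta$ vanishes on both branches;
- at each of the other $2u$ nodes, $\Delta\ne0$, so $\delta$ has a simple pole on both branches.

Thus $\delta$ is a non-zero section of $V\otimes{\cal L}$, where ${\cal L}$ is a line bundle of degree $-(2n-2)+4u-2(N-u)$.

By Euler's formula, the polar form of $G_\lambda$ satisfies $G_\lambda(\lambda,v)=\frac{n-1}2\partial_vf(\lambda)$, and likewise for $G'$. So $\lambda$ lies in the radical of $\Delta_\lambda$, which gives $\langle\delta(\lambda),\lambda\rangle=0$ on $C$. Since $C$ is not a line, the direction of $\delta$ is not constant. Hence $h^0({\cal L})\ge2$ and $\deg{\cal L}>0$. This means $6u>(n-1)(n+2)$, so
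$$|Z\cup Z'|=N+u>\frac{(n-1)(2n+1)}3 .$$
All these points are biflexnodes, contrary to the hypothesis. ∎

## §5. Examples

**5.1. The case $n=4$.** Let $Z$ be six points, not on a conic and with no three collinear. By (2.1), $\dim J_5=3$ and $\dim J_6=10$, so $V\cdot J_5\neq J_6$. Theorem 1 therefore returns Schur's theorem, together with a unique bundle whose cup-product gives the quadric.

The bound in Theorem 3(c) is 9, and for $n=4$ it is no restriction. An irreducible sextic has at most ten nodes. If it has ten, Plücker's formula gives only 12 flexes, whereas ten biflexnodes would account for 20. So every irreducible nodal sextic $C(E)$ determines $E$.

**5.2. Hulsbergen bundles.** Let $n\ge3$. The bundles of Theorem 1(b) have $f=\sum c_iF_i^2$ with all $c_i\neq0$. This linear system has base locus $Z$ and is not composed with a pencil. By Bertini's theorem its general member is irreducible and smooth off $Z$, and the points of $Z$ are nodes.

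Irreducible nodal curves with at most $\binom n2$ nodes form an open set, and $M(-1,n)$ is irreducible. So the general bundle satisfies the hypothesis of Theorem 3(c). This proves birationality for $n\ge3$. For $n=2$ it follows from 3.4.

For $n\ge4$, singular points outside $Z(E)$ do occur. Choose a relation $\sum e_i\ell_i=0$ with all $e_i\ne0$ and a point $\lambda$ off the lines, and put $c_i=e_i\ell_i(\lambda)^3$. Then $\sum c_i/\ell_i^2$ has a critical point at $\lambda$. By homogeneity it also vanishes there, so $C(E)$ is singular at $\lambda$.

**5.3. Sharpness of the Catalan bound.** Let $L\subset P$ be a line and $\langle P_1,P_2\rangle$ a pencil of degree $n\ge2$ on $L$ without base points. Put
$$E=\ker\bigl((P_1,P_2):{\cal O}^{\oplus2}\to{\cal O}_L(n)\bigr).$$
This is a bundle with $c_1=-1$, $\chi(E)=1-n$ and no sections, so $E\in M(-1,n)$.

Let $L'\ne L$ meet $L$ at $y$. Then $E|_{L'}=\ker({\cal O}^{\oplus2}\to{\bf C}_y)\cong{\cal O}\oplus{\cal O}(-1)$, with trivial summand spanned by $(P_2(y),-P_1(y))$. So $D(E)=0$. Under the identification $\check x\cong L$ for $x\notin L$, the map $\varphi_E$ is given by the original pencil. Hence different pencils give different bundles. By Theorem 3(a), $C(E)=\sum\check y$, summed over the ramification divisor of the pencil.

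A general divisor of degree $2n-2$ on $L$ is the Wronskian of exactly $\frac1n\binom{2n-2}{n-1}$ pencils. None of them has a base point, since that would be a multiple root of the Wronskian. So $2n-2$ general concurrent lines form the curve $C(E)$ of exactly this many bundles. This completes the proof of Theorem 3.

**5.4. Two remaining questions.** When $Z(E)$ is infinite and $r=0$, Theorem 2 recovers $E$ from its tensor; we do not know whether the scheme $Z(E)$ alone suffices. Nor do we know whether the bound on biflexnodes in Theorem 3(c) can be dropped for $n\ge5$.

## References

[Co] A. B. Coble, The double-$N_n$ configuration, *Duke Math. J.* **9** (1942).

[DK] I. Dolgachev, M. Kapranov, Schur quadrics, cubic surfaces and rank 2 vector bundles over the projective plane, arXiv:alg-geom/9304005.

[Go] L. Goldberg, Catalan numbers and branched coverings by the Riemann sphere, *Adv. Math.* **85** (1991), 129–144.

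[Hu] K. Hulek, Stable rank-2 vector bundles on $P_2$ with $c_1$ odd, *Math. Ann.* **242** (1979), 241–266.

[LT] J. Le Potier, A. Tikhomirov, Sur le morphisme de Barth, arXiv:math/0003016.

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector bundles on complex projective spaces*, Birkhäuser, 1980.

[R] T. G. Room, Self-polar double configurations in projective geometry I, *J. Austral. Math. Soc.* **5** (1965).

[V] A. Vitter, Restricting semistable bundles on the projective plane to conics, arXiv:math/0310076.

[Y] K. Yoshioka, A note on moduli of vector bundles on rational surfaces, arXiv:math/0106042.
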